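\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Deciding Illumination in Rational Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which, from the directions of the sides of a rational polygon, finds all pairs of points that do not illuminate each other, in all polygons with those directions. It does the same for pairs of bounded blocking cardinality. More generally, we compute the union of all $GL_2^+(\RR)$-orbits in a stratum of translation surfaces that avoid a given open set. The output comes with a finite elementary certificate, and only termination rests on the theorems of Eskin, Mirzakhani, Mohammadi and Filip. The certificates also give a polynomial bound on the length of illuminating trajectories in lattice polygons.
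\end{abstract}

\section{Introduction}

A candle burns in a room with mirrored walls. Which points of the room stay dark? The question goes back to Straus. Tokarsky \cite{Tok} found the first polygons containing a \emph{dark pair}, that is, two distinct points joined by no billiard trajectory. His rooms are built from reflection tilings, and darkness follows from a parity argument. De Winter and Tokarsky \cite{WT} have classified the smallest rooms in several such classes. Our aim is to find all dark pairs, whatever their cause.

\begin{definition}
A \emph{polygon} is a compact connected planar region bounded by finitely many disjoint simple closed polygonal curves. Its \emph{type} lists the directions of the sides of each curve in cyclic order. The type is \emph{rational} if all these directions lie in $\mathbb{Q}\pi$.
\end{definition}

With the vertices as coordinates, the polygons of a given rational type form an open semialgebraic subset of a real vector space. Throughout, semialgebraic sets have real algebraic coefficients, and to \emph{compute} one is to give polynomial equations and inequalities defining it. Trajectories stop at vertices and may run along sides. For distinct points $A,B$ of a polygon $Q$ that are not vertices, the \emph{blocking cardinality} $BC(A,B)$ is the least size of a subset of $Q\setminus\{A,B\}$ meeting every trajectory from $A$ to $B$. Dark pairs are those with $BC=0$.

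Following work of Hubert, Schmoll and Troubetzkoy \cite{HST}, Leli\`evre, Monteil and Weiss \cite{LMW} proved that a point of a rational polygon leaves only finitely many points dark. Apisa and Wright \cite{AW} obtained finiteness theorems for blocking, and Wolecki \cite{Wol} proved that a rational polygon has only finitely many dark pairs. These proofs do not locate the pairs, nor do they tell when a list of them is complete.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a rational type and an integer $k\ge0$, computes:
\begin{enumerate}[label=(\roman*)]
\item the set of all $(Q,A,B)$ with $Q$ of that type and $BC(A,B)\le k$, which in particular is semialgebraic;
\item finitely many semialgebraic families $\Omega_i$ of polygons and linear maps $A_i,B_i$ such that, for every $Q$ of that type, the dark pairs of $Q$ are exactly the pairs $(A_i(Q),B_i(Q))$ with $Q\in\Omega_i$.
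\end{enumerate}
\end{theorem}

Thus one can list the dark pairs of any rational polygon with algebraic vertices. One can also decide whether a type admits a dark pair for some real side lengths, and compute the largest number of dark pairs that it admits.

The finiteness theorems above come from the theorem of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} that a closed subset of a stratum, invariant under $G=GL_2^+(\RR)$, is a finite union of affine invariant submanifolds. We show that this union can be computed. Semialgebraic subsets of a stratum are defined in Section~\ref{sec:cert}, using the edges of Delaunay triangulations as coordinates. The open ones form a basis of the topology.

\begin{theorem}\label{thm:avoid}
There is an algorithm which, given a stratum $\cH$ of translation surfaces, with marked points allowed, and an open semialgebraic set $U\subset\cH$, computes
\[
\Av(U)=\{X\in\cH : GX\cap U=\emptyset\}.
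\]
\end{theorem}

The closest earlier result is the algorithm of Baldi and Urbanik \cite[Theorem~10.10]{BU}, which computes the maximal \emph{atypical} orbit closures of a stratum. Typical orbit closures come in infinite families, such as those of square-tiled surfaces, and that algorithm does not say which of their members avoid $U$. These families matter here, since Tokarsky's room unfolds to a square-tiled surface. The method described by Delecroix and R\"uth \cite{DR} bounds an orbit closure from below, but in general has no stopping rule.

Our algorithm searches for a certificate in two parts. The first describes an invariant set by linear equations on finitely many triangulations, an idea used in the software of Bell, Delecroix and Schleimer \cite{BDS}. The second shows that nothing was missed: any other orbit can be pushed away from that set until it meets $U$. It is a finitely checkable relative of the Margulis functions of \cite{EMM}. It also bounds the time needed to reach $U$, and we end with an application to rooms like Tokarsky's.

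\begin{theorem}\label{thm:length}
For each $n$ there is a computable $C$ with the following property. Let $Q$ have integer vertices, area $N$, and at most $n$ sides, each horizontal, vertical or of slope $\pm1$. If two integer points of $Q$, other than vertices, illuminate each other, then they do so by a trajectory of length at most $(2+N)^C$.
\end{theorem}

We obtain no bound on the running time of the algorithms. We also do not settle Straus's question whether every polygon, including those with irrational angles, is illuminable from some point.

\section{Certificates for Translation Surfaces and Rational Billiards}\label{sec:cert}

Fix a stratum $\cH$. Its elements are translation surfaces $X$, with holomorphic form $\omega$ and a nonempty labelled finite set $\Sigma$ containing the zeros. A saddle connection joins points of $\Sigma$ and has none in its interior. The length of a shortest one is $\sys X$. All triangulations with vertex set $\Sigma$ have the same number $m$ of edges, which is also the largest number of pairwise non-crossing saddle connections.

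Choose a representative $\Delta$ of each of the finitely many isomorphism classes of oriented triangulations with labelled vertex set $\Sigma$. Let $H_\Delta\subset\RR^m$ be its space of cocycles, with the Euclidean norm. This is $H^1(X,\Sigma;\RR)$. For a subspace $V\subset H_\Delta$ put $V_\CC=V\otimes\RR^2$, with $G$ acting on the second factor. Let $T_\Delta\subset(H_\Delta)_\CC$ be the open set of edge vectors $x$ that give positively oriented nondegenerate triangles and the prescribed cone angles. Each such $x$ defines a surface $X(\Delta,x)\in\cH$.

Let $P_\Delta\subset T_\Delta$ be the set where $\Delta$ is \emph{Delaunay}, meaning that the angles $\alpha,\beta$ opposite each edge satisfy
\begin{equation}\label{eq:del}
\alpha+\beta\le\pi .
\end{equation}
Put $\cP=\bigsqcup_\Delta P_\Delta$. A \emph{flip} exchanges the diagonals of a strictly convex quadrilateral. An \emph{empty disc} is a local translation from an open Euclidean disc into $X\setminus\Sigma$. We use the following standard facts; see \cite{MS,BS}.
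\begin{enumerate}[label=(D\arabic*)]
\item Every surface has a Delaunay triangulation, and every geodesic triangulation can be flipped to one. Any two Delaunay triangulations are related by flips of edges at which equality holds in \eqref{eq:del}.
\item Every Delaunay edge is a chord of an empty disc. A saddle connection that is a diameter of an empty disc, with no other point of $\Sigma$ on its boundary, is an edge of every Delaunay triangulation, and \eqref{eq:del} is strict there. This applies to a shortest saddle connection.
\item The map $\cP\to\cH$ is proper. If $y\in T_\Delta$ is close enough to $x$, every Delaunay triangulation of $X(\Delta,y)$ is isotopic to one of $X(\Delta,x)$.
\end{enumerate}
For (D3), note that over a compact set edges are bounded below and circumradii are bounded above, so Delaunay triangles cannot degenerate.

A \emph{move} between points of $\cP$ is an isomorphism of triangulations, possibly preceded by a flip at which equality holds in \eqref{eq:del}. By (D1), any two points over the same surface are joined by moves. Flips and isomorphisms induce linear isomorphisms $\iota:H_\Delta\to H_{\Delta'}$.

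A subset of $\cH$ is \emph{semialgebraic} if its preimage in $\cP$ is, and it is specified by that preimage. We use freely that first-order statements over the real algebraic numbers are decidable, and that projections and connected components of semialgebraic sets are computable \cite{BPR}.

\begin{proposition}[{\cite[Theorems 2.1, 2.2]{EMM}, \cite[Theorem 1.1]{Wri}, \cite[Theorem 5.4]{Fil}}]\label{prop:emm}
Let $L\subset\cH$ be closed and $G$-invariant. Near each of its points, the preimage of $L$ in $T_\Delta$ is a finite union of spaces $V_\CC$, with $V$ defined over the real algebraic numbers. Moreover, $L$ is an algebraic subvariety of $\cH$.
\end{proposition}

We call the maximal such $V$ at a point the \emph{branches} of $L$ there.

\begin{definition}
A \emph{sheet} of a subspace $V\subset H_\Delta$, defined over the real algebraic numbers, is a connected component of $V_\CC\cap T_\Delta$. A finite set $\cS$ of sheets is \emph{consistent} if the following holds: whenever $x\in P_\Delta$ lies on a sheet of $V$ belonging to $\cS$, and a move $\iota$ takes $x$ to $x'$, the sheet of $\iota V$ through $x'$ belongs to $\cS$. We write $L(\cS)$ for the image in $\cH$ of $\cP\cap\bigcup\cS$.
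\end{definition}

A sheet is closed in $T_\Delta$, and is $G$-invariant because $G$ is connected.

\begin{lemma}\label{lem:sound}
Let $\cS$ be consistent. Then $L(\cS)$ is closed and $G$-invariant, and its preimage in $\cP$ is $\cP\cap\bigcup\cS$. If $S\in\cS$ and $x\in S\cap P_\Delta$, then $X(\Delta,y)\in L(\cS)$ for all $y\in S$ near $x$.
\end{lemma}

\begin{proof}
The description of the preimage follows from (D1), and closedness from properness. For $y\in S$ near $x$, (D3) shows that a Delaunay triangulation of $X(\Delta,y)$ is reached by a sequence $\iota$ of moves at $x$. By consistency $\iota y$ lies on a sheet of $\cS$. This proves the last assertion. Taking $y=gx$, we see that $\{g:gX\in L(\cS)\}$ is open for every $X$. It is also closed, so it is empty or all of $G$.
\end{proof}

The converse requires control at infinity, since $P_\Delta$ is not compact modulo scaling. The use of sectors in Step 1 below follows \cite{CW,Doz}.

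\begin{lemma}\label{lem:finite}
Let $L$ be closed and $G$-invariant. For each $x\in\cP$ over $L$ and each branch $V$ at $x$, take the sheet of $V$ through $x$. These sheets form a finite consistent set $\cS$, and $L=L(\cS)$. The subspace of each sheet is a branch at every point of that sheet.
\end{lemma}

\begin{proof}
Let $S$ be a sheet of $V$. The points near which $S$ maps into $L$ form an open subset of $S$, which is also closed by Proposition~\ref{prop:emm}. So the sheet of a branch maps entirely into $L$. If at another point of $S$ a branch $V'$ strictly contained $V$, then the sheet of $V'$ would contain $S$ and map into $L$, contradicting the maximality of $V$. This proves the last assertion, and consistency and $L=L(\cS)$ follow.

A subspace has finitely many sheets. Suppose then, for a contradiction, that there are distinct branches $V_j$ at points $x_j\in P_\Delta$, and let $X_j=X(\Delta,x_j)$. After passing to a subsequence, the pointed Riemann surfaces $(X_j,\Sigma)$ converge to a stable nodal curve. We may assume they lie in a relatively compact part $W$ of a plumbing chart, where the moduli of the nodal curve range over a ball and each plumbing parameter ranges over an open half-disc. As $W$ is simply connected, we can mark all surfaces over it compatibly. It suffices to show that, in this marking, there are finitely many branches over $W$ and finitely many Delaunay triangulations of the $X_j$.

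\emph{Step 1: branches.} A form is determined up to scale by its divisor, so we may view $L/\CC^*$ inside the moduli space of pointed curves. The points with a single branch form its smooth locus, which is constructible by Proposition~\ref{prop:emm}. Its trace on $W$ is semianalytic and relatively compact in the chart, so it has finitely many components. The branch is constant on each component. Every branch over $W$ is the only branch at some nearby point, so there are finitely many.

\emph{Step 2: the forms.} After passing to a further subsequence, each component of the limit curve has scales $\lambda_j>0$ such that $\omega_j/\lambda_j$ converges, away from the nodes, to a nonzero form with no zeros outside $\Sigma$ \cite[\S4.1]{BCGGM}. A plumbing annulus $\{zw=t,\ |z|,|w|\le1\}$ contains no point of $\Sigma$. On it we can therefore write
\[
\omega_j=c_jz^{\kappa}e^{h_j}\,\frac{dz}{z},
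\]
where $h_j$ is holomorphic with zero constant Laurent coefficient. Convergence on the two boundary circles shows that the integer $\kappa$ is eventually constant and that $h_j$ is uniformly bounded there. Cauchy's estimates give
\[
|h_j|\le C(|z|+|w|)\qquad\text{for }|z|,|w|\le\tfrac12 .
\]
Fix a small $\rho$, and call $\{|z|,|w|<\rho\}$ a \emph{neck}. Write $\zeta=\log z$ and $b=\operatorname{Im}\zeta$. We claim that $b$ changes by a bounded amount along a length-minimizing straight arc in a neck.

Suppose $\kappa\ne0$. Straightness says that $\kappa b+\operatorname{Im}h_j+\arg\dot\zeta$ is a constant $\theta$. So $\dot b$ has the sign of $\sin(\theta-\kappa b-\operatorname{Im}h_j)$. As $|h_j|<\pi/2$, there are values of $b$, spaced $\pi/|\kappa|$ apart, that can alternately be crossed only upwards and only downwards. This confines $b$.

Suppose $\kappa=0$. Let $F(\zeta)$ be a primitive of $\omega_j$ divided by its residue. Then $F(\zeta+2\pi i)=F(\zeta)+2\pi i$ and $F'=1+O(|z|+|w|)$. On the strip corresponding to $|z|,|w|<3\rho$, the map $F$ is thus injective and, up to a constant, equals $\zeta+O(\rho)$. So the neck lies in an embedded flat cylinder with coordinate $F$. A minimizing arc in that cylinder changes $\operatorname{Im}F$ by at most $\pi$. The claim follows.

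\emph{Step 3: triangulations.} By (D2), a Delaunay edge is homotopic to two radii of an empty disc. Each radius is a shortest path from the centre to $\Sigma$. Remove the smaller necks $\{|z|,|w|<\rho/2\}$. Each remaining piece has diameter $O(\lambda_j)$, so a minimizing path has length $O(\lambda_j)$ inside it. The metrics $|\omega_j|/\lambda_j$ converge on the piece. Hence a radius splits into boundedly many arcs, each lying in a neck or in one of finitely many fixed small discs.

In a disc about a point of $\Sigma$, a straight arc subtends a flat angle less than $\pi$. In a neck its winding is bounded by Step 2, and the marking twists the neck by a bounded amount because $\arg t$ is bounded. So the Delaunay edges of the $X_j$ lie in finitely many homotopy classes, as required.
\end{proof}

We next need an explicit compact set that meets every $SL_2(\RR)$-orbit. The argument is that of Kerckhoff, Masur and Smillie \cite{KMS} and Minsky and Weiss \cite{MW}; we include it to keep track of constants. Put $\varepsilon=(5m)^{-2m}$ and $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$.

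\begin{lemma}\label{lem:thick}
Let $X$ have area one, and suppose every saddle connection of length at most $1$ has vertical component at least $1/\sigma$ in absolute value. Then $\sys(u_sX)>\varepsilon$ for some $s\in[0,\sigma]$. In particular, every $SL_2(\RR)$-orbit of area one contains a surface with $\sys>\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ consist of $k$ non-crossing saddle connections of length at most $a$, where $1\le k<m$. Suppose each is crossed by one of length at most $b$. We first show that $\mathcal E$ can be enlarged by a saddle connection of length at most $b+3a$.

Some complementary region $Z$ of $\mathcal E\cup\Sigma$ is not a triangle. Follow a crossing saddle connection from an edge of $Z$ into $Z$, until it meets $\mathcal E\cup\Sigma$. This gives a segment $\beta$. On either side of $\beta$, slide its ends along $\mathcal E$ to $\Sigma$ and pull the arc tight in $Z$. We get two chains of saddle connections, possibly empty, each of length at most $b+2a$. In the completed universal cover of $Z$ each chain stays on its own side of $\beta$, by uniqueness of geodesics. If a chain uses an edge outside $\mathcal E$, we are done. Otherwise both sides of $\beta$ are discs, and $Z$ is a flat polygon of perimeter at most $2b+6a$. It has a diagonal, of length at most half its perimeter.

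Now let $\delta=1/(25m^2)$, $a_k=\delta^{m-k}/m$ and $b_k=a_{k+1}/2$. Then $a_1\ge\varepsilon$ and $b_k+3a_k\le a_{k+1}$. Call a saddle connection \emph{$k$-isolated} if it has length at most $a_k$ and is crossed by none of length at most $b_k$. On a surface of area one with $\sys\le a_1$, take the largest $k$ for which there are $k$ non-crossing saddle connections of length at most $a_k$. The area forces $k<m$. By the first part, one of them is $k$-isolated.

Fix $k$ and write $a=a_k$, $b=b_k$. For each $\gamma$ that is $k$-isolated on some $u_sX$ with $s\in[0,\sigma]$, choose such a time $s_\gamma$. Let $q_\gamma$ be the absolute value of its vertical component. The times at which $\gamma$ has length at most $a$ have measure at most $2a/q_\gamma$. Let $J_\gamma$ be the interval of radius $b/(4q_\gamma)$ about $s_\gamma$. This radius is at most $\sigma$, since otherwise $\gamma$ would have length at most $a+b/4\le1$ on $X$ while $q_\gamma<1/\sigma$.

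If $J_\gamma$ meets $J_{\gamma'}$ and $q_{\gamma'}\le q_\gamma$, then $\gamma'$ has length at most $a+b/2\le b$ at time $s_\gamma$, so it does not cross $\gamma$. Hence the $J_\gamma$ cover each point of $[-\sigma,2\sigma]$ at most $m$ times, and
\[
\sum_\gamma\frac{2a}{q_\gamma}=\frac{4a}{b}\sum_\gamma|J_\gamma|\le24\delta m\sigma .
\]
Summing over $k$, the times $s\in[0,\sigma]$ with $\sys(u_sX)\le a_1$ have measure less than $\sigma$. For the last assertion, rotate $X$ so that no saddle connection is horizontal.
\end{proof}

Let $K\subset\cP$ be the set of points of area one with all edges of length at least $\varepsilon$. By (D2) it is the preimage of the compact set $\{\text{area}=1,\ \sys\ge\varepsilon\}$, so it is compact by (D3). Write $g_t=\operatorname{diag}(e^t,e^{-t})$.

\begin{proposition}\label{prop:tools}
Let $X$ have area one.
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{KW,CCM}} For uncountably many rotations $r$, the set $\{g_trX:t\ge0\}$ is relatively compact in $\cH$.
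\item \textup{\cite[\S2]{For}} If $c\in H^1(X;\RR)$ is nonzero and symplectically orthogonal to $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, then its Hodge norm $|c|_t$ on $g_tX$ satisfies $|\frac{d}{dt}\log|c|_t|\le\Lambda(g_tX)$, where $\Lambda<1$ is a continuous function on the area one locus.
\end{enumerate}
\end{proposition}

With marked points, (a) follows by passing to a normal cover ramified over every point of $\Sigma$.

\begin{lemma}\label{lem:expand}
Let $X$ have area one and put $H=H^1(X,\Sigma;\RR)$. Let $V_1,\dots,V_l\subset H$ contain $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, and let $v_i\in(H/V_i)\otimes\RR^2$ be nonzero. Then there is $g\in SL_2(\RR)$ with $\sys(gX)>\varepsilon$ and $\|gv_i\|>2$ for all $i$, in the quotient norm given by any Delaunay triangulation of $gX$.
\end{lemma}

\begin{proof}
For all but finitely many rotations $r$, the first coordinate $w_i\in H/V_i$ of $rv_i$ is nonzero for every $i$. Choose such an $r$ for which $X_t=g_trX$, $t\ge0$, stays in a compact set. On that set $\Lambda\le1-\eta$ for some $0<\eta<1$.

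For $w\in H$ with absolute part $c$, let $h_t(c)\in H$ be the class of the harmonic representative of $c$ on $X_t$. Then $w-h_t(c)$ lies in the fixed space $\RR^\Sigma/\RR$ of purely relative classes. Put
\[
\|w\|_t=|c|_t+|w-h_t(c)| .
\]
Let $H^\perp$ be the space of $w$ for which $c$ is symplectically orthogonal to $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. For such $w$ we have $|c|_s\le e^{(1-\eta)(t-s)}|c|_t$ when $s\le t$. Harmonic representatives depend smoothly on the surface, so $|\frac{d}{ds}h_s(c)|\le C|c|_s$. Integrating gives
\begin{equation}\label{eq:growth}
\|w\|_0\le Ce^{(1-\eta)t}\|w\|_t\qquad(w\in H^\perp).
\end{equation}
The projection onto $H^\perp$ along the span of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ is independent of $t$, uniformly bounded in the norms $\|\cdot\|_t$, and does not change a class modulo $V_i$. So \eqref{eq:growth} also holds for the quotient norms on $H/V_i$. The first coordinate of $g_trv_i$ is $e^tw_i$, and its norm on $X_t$ therefore tends to infinity.

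By Lemma~\ref{lem:thick} and compactness, there is a finite set of matrices $f\in SL_2(\RR)$ such that each $X_t$ has $\sys(fX_t)>\varepsilon$ for one of them. Applying $f$ and passing to a Delaunay norm changes norms by a bounded factor. Take $g=fg_tr$ with $t$ large.
\end{proof}

For a consistent $\cS$ and $x\in P_\Delta$, let $d(x)$ be the minimum of $1$ and the distances from $x$ to the sheets of $\cS$ in $T_\Delta$. By Lemma~\ref{lem:sound}, $d$ vanishes exactly over $L(\cS)$. An \emph{$R$-step} from $x$ consists of a matrix $g\in SL_2(\RR)$ with $\|g\|\le R$, then at most $R$ flips and an isomorphism, ending at a point of $\cP$.

\begin{definition}
Let $U$ be open, semialgebraic and invariant under positive scaling. A \emph{certificate} for $U$ is a consistent set $\cS$ together with an integer $R$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $L(\cS)\cap U=\emptyset$;
\item every $x\in K$ with $d(x)>0$ has an $R$-step to a point $x'$ that either lies over $U$, or lies in $K$ and satisfies $d(x')\ge2d(x)$.
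\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Replacing $U$ by $\RR_{>0}U$ does not change $\Av(U)$. The pairs $(\cS,R)$ can be enumerated, and being a certificate is a first-order statement about each. The algorithm tests them in turn, and outputs $L(\cS)$ for the first certificate.

\emph{Correctness.} By (C1) and Lemma~\ref{lem:sound}, $L(\cS)\subset\Av(U)$. An orbit outside $L(\cS)$ contains, by Lemma~\ref{lem:thick}, the surface of some $x\in K$, and $d(x)>0$. Since $d\le1$, repeated use of (C2) reaches $U$ in at most
\begin{equation}\label{eq:steps}
1+\log_2(1/d(x))
\end{equation}
steps. So $L(\cS)=\Av(U)$.

\emph{Termination.} The set $L=\Av(U)$ is closed and invariant. Take $\cS$ from Lemma~\ref{lem:finite}; then (C1) holds. Suppose (C2) fails for every $R$. We get points $x_j\to x$ in $K\cap P_\Delta$, with $d(x_j)>0$, at which it fails for values $R_j\to\infty$. Let $X=X(\Delta,x)$.

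For a fixed $g$, choose one flip sequence from $gx$ to each Delaunay triangulation of $gX$. Strict convexity is an open condition, so by (D3) one of these sequences takes $gx_j$ into $\cP$ when $j$ is large. Along a subsequence we thus have $R_j$-steps from $x_j$ to $x_j'=\iota gx_j$, with $\iota$ fixed, and $x_j'\to x'=\iota gx\in\cP$.

If $X\notin L$, choose $g$ with $gX\in U$. Then $x_j'$ lies over $U$ for large $j$, a contradiction.

If $X\in L$, then $d(x_j)\to0$. Let $V_1,\dots,V_l$ be the branches at $x$. For large $j$, the number $\delta_{ij}=\dist(x_j,(V_i)_\CC)$ is the distance to a sheet of $\cS$, so $\delta_{ij}\ge d(x_j)>0$. Along a subsequence, the class of $x_j/\delta_{ij}$ modulo $(V_i)_\CC$ converges to a unit vector $v_i$. Choose $g$ by Lemma~\ref{lem:expand}. Then $x_j'\in K$ for large $j$.

A sheet of $\cS$ that misses $x'$ stays at a distance from $x_j'$ that is bounded below. A sheet through $x'$ belongs to a branch at $x'$, and by invariance that branch is some $\iota V_i$. For it,
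\[
\dist\bigl(x_j',(\iota V_i)_\CC\bigr)=\delta_{ij}\bigl(\|gv_i\|+o(1)\bigr)\ge2d(x_j).
\]
So $d(x_j')\ge2d(x_j)$ for large $j$, again a contradiction.
\end{proof}

We turn to illumination. That darkness is a closed invariant condition is the starting point of \cite{LMW}. We need it to be of the form $\Av(U)$ with $U$ semialgebraic.

\begin{lemma}\label{lem:dark}
Fix disjoint sets of labels $\Sigma_A,\Sigma_B\subset\Sigma$. Let $U$ be the set of surfaces having a Delaunay edge from $\Sigma_A$ to $\Sigma_B$ at which \eqref{eq:del} is strict. Then $U$ is open and semialgebraic, and $\Av(U)$ consists of the surfaces with no saddle connection from $\Sigma_A$ to $\Sigma_B$.
\end{lemma}

\begin{proof}
An edge at which \eqref{eq:del} is strict persists, with strict inequality, under every move. So $U$ is semialgebraic, and it is open by (D3). A surface whose orbit meets $U$ has a saddle connection from $\Sigma_A$ to $\Sigma_B$. Conversely, such a saddle connection is the major axis of a thin immersed closed ellipse that meets $\Sigma$ only at its two ends. Apply a matrix that makes the ellipse round, and use (D2).
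\end{proof}

Let $Q$ have rational type, and let $\Gamma$ be the finite group generated by the linear parts of the reflections in its sides. The unfolding $M$ is glued from $|\Gamma|$ copies of $Q$, and $\Gamma$ acts on it by isometries. Each copy of a side is fixed by a reflection; we call it a \emph{mirror}.

Let $E\subset Q$ consist of the vertices and some further distinct labelled points, and let $\Sigma$ be its preimage in $M$. Fix the type, and prescribe for each further point whether it is interior or on which side it lies. The configurations $(Q,E)$ then form an open semialgebraic subset $\Omega$ of a vector space, and their unfoldings lie in one stratum.

\begin{lemma}\label{lem:unfold}
One can compute finitely many open semialgebraic sets $O\subset\Omega$, each with a triangulation $\Delta$ and a linear map $\ell$, such that the unfolding of every $e\in O$ is $X(\Delta,\ell(e))$, and the sets $O\cap\ell^{-1}(P_\Delta)$ cover $\Omega$.
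\end{lemma}

\begin{proof}
A shortest path in $M$ from a point to $\Sigma$ does not cross a mirror at an interior point of the path. Otherwise, reflecting its remainder would give a path to $\Sigma$ of the same length with a corner at a regular point.

Now view a Delaunay edge as a chord of an empty disc. The mirrors cut this disc in disjoint chords. One that crosses the edge must meet the two radii to its endpoints, and so must pass through the centre. Hence a Delaunay edge crosses mirrors at most once.

Triangulate $Q$ with vertex set $E$. There are finitely many combinatorial possibilities, each valid on an open semialgebraic set. Lift the triangulation to $M$. A straight segment within one copy of $Q$ crosses each edge at most once, so a Delaunay edge crosses the lifted triangulation at most $2m+1$ times. List all isotopy classes of triangulations whose edges obey this bound. For each, develop the strips of triangles crossed by its edges. The condition that all its edges are saddle connections is then given by strict polynomial inequalities, and the edge vectors are linear in the configuration.
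\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $E$ consist of the vertices, $A$, $B$ and $j\le k$ further points. There are finitely many choices of $j$ and of the sides on which the points lie, and we treat each in turn. Let $\Sigma_A,\Sigma_B$ be the preimages of $A,B$.

A trajectory from $A$ to $B$ contains one that meets neither point in between. So the further points block $A$ from $B$ exactly when $M$ has no saddle connection from $\Sigma_A$ to $\Sigma_B$. By Lemma~\ref{lem:dark} and Theorem~\ref{thm:avoid}, we can compute a consistent $\cS$ describing this condition. By Lemma~\ref{lem:unfold}, the blocked configurations form the union of the finitely many sets
\begin{equation}\label{eq:pieces}
O\cap\ell^{-1}(S\cap P_\Delta),\qquad S\in\cS .
\end{equation}
Projecting away the further points gives (i).

(ii) Take $j=0$. Consider a nonempty set \eqref{eq:pieces}, where $S$ is a sheet of $V$. It lies in the linear space $Y=\ell^{-1}(V_\CC)$. By Lemma~\ref{lem:sound}, all configurations in $Y$ near one of its points are dark. If the map $(Q,A,B)\mapsto Q$ had a nonzero kernel on $Y$, a single polygon would have infinitely many dark pairs, contrary to Wolecki's theorem \cite{Wol}. So on $Y$ the points $A$ and $B$ are linear functions of $Q$. Take for the $\Omega_i$ the projections of the sets \eqref{eq:pieces}.
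\end{proof}

\section{A word on the length of trajectories}

The polygons of Theorem~\ref{thm:length} unfold to square-tiled surfaces. Searching the finite $SL_2(\ZZ)$-orbit of such a surface gives only a bound exponential in a power of the area. The doubling in (C2) does better.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $A\ne B$ be the two points. Mark on the unfolding $M$ their preimages and those of the vertices. For given $n$ only finitely many strata occur. In each, compute a certificate $(\cS,R)$ for the set $U$ of Lemma~\ref{lem:dark}. All implied constants below can be computed from these certificates.

Reflections in the sides of $Q$ preserve $\ZZ^2$, so all saddle connections of $M$ have integer vectors. The area $a$ of $M$ is at most $8N$. Let $r$ be a rotation that makes the line of slope $\sqrt2$ horizontal. For nonzero $v=(p,q)\in\ZZ^2$ we have $|q^2-2p^2|\ge1$, so the vertical component of $rv$ is at least $1/(3|v|)$ in absolute value. Lemma~\ref{lem:thick} thus applies to $a^{-1/2}rM$ with $\sigma=3a$. It gives $g\in SL_2(\RR)$ with $\|g\|\le1+3a$ and a point
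\[
x=a^{-1/2}gz\in K,
\]
where $z$ has integer coordinates and $\|z\|\le(2+N)^{O(1)}$.

Since $A$ illuminates $B$, the point $x$ lies on no sheet of $\cS$. Let $S\in\cS$ be a sheet of $V$ in the same $T_\Delta$ as $x$. If $z\notin V_\CC$, then Liouville's inequality, applied to the algebraic equations of $V$, gives $\dist(z,V_\CC)\ge(2+N)^{-O(1)}$. A bound of the same form follows for $\dist(x,S)$. If $z\in V_\CC$, then every segment from $x$ to $S$ leaves $T_\Delta$, so $\dist(x,S)$ is at least the distance from $K\cap P_\Delta$ to the complement of $T_\Delta$. Hence $d(x)\ge(2+N)^{-O(1)}$.

By \eqref{eq:steps}, we reach $U$ in $O(\log(2+N))$ steps. Their product with $g$ has norm $(2+N)^{O(1)}$. The final surface is one $R$-step from $K$, so its Delaunay edges have bounded length. One of them joins $\Sigma_A$ to $\Sigma_B$. Pulled back to $M$ and projected to $Q$, it is a trajectory from $A$ to $B$ of length $(2+N)^{O(1)}$.
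\end{proof}

\begin{thebibliography}{BCGGM}
\bibitem[AW]{AW} P. Apisa and A. Wright, \emph{Marked points on translation surfaces}, Geom. Topol. 25 (2021).
\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).
\bibitem[BU]{BU} G. Baldi and D. Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628.
\bibitem[BPR]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem[BDS]{BDS} M. Bell, V. Delecroix and S. Schleimer, \emph{veerer}, software package.
\bibitem[BS]{BS} A. Bobenko and B. Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. 38 (2007).
\bibitem[CCM]{CCM} J. Chaika, Y. Cheung and H. Masur, \emph{Winning games for bounded geodesics in moduli spaces of quadratic differentials}, J. Mod. Dyn. 7 (2013).
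\bibitem[CW]{CW} D. Chen and A. Wright, \emph{The WYSIWYG compactification}, arXiv:1908.07436.
\bibitem[DR]{DR} V. Delecroix and J. R\"uth, \emph{A new orbit closure in genus 8?}, arXiv:2110.05407.
\bibitem[Doz]{Doz} B. Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, arXiv:2002.10026.
\bibitem[EM]{EM} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\RR)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018).
\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\RR)$ action on moduli space}, Ann. of Math. 182 (2015).
\bibitem[Fil]{Fil} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).
\bibitem[For]{For} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
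\bibitem[HST]{HST} P. Hubert, M. Schmoll and S. Troubetzkoy, \emph{Modular fibers and illumination problems}, Int. Math. Res. Not. (2008).
\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur and J. Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986).
\bibitem[KW]{KW} D. Kleinbock and B. Weiss, \emph{Bounded geodesics in moduli space}, Int. Math. Res. Not. (2004).
\bibitem[LMW]{LMW} S. Leli\`evre, T. Monteil and B. Weiss, \emph{Everything is illuminated}, Geom. Topol. 20 (2016).
\bibitem[MS]{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).
\bibitem[MW]{MW} Y. Minsky and B. Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. 552 (2002).
\bibitem[Tok]{Tok} G. W. Tokarsky, \emph{Polygonal rooms not illuminable from every point}, Amer. Math. Monthly 102 (1995).
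\bibitem[WT]{WT} J. C. F. de Winter and G. W. Tokarsky, \emph{Unilluminable rooms: minimal examples, classifications and exceptions}, arXiv:2611.13226.
\bibitem[Wol]{Wol} A. Wolecki, \emph{Illumination in rational billiards}, arXiv:1905.09358.
\bibitem[Wri]{Wri} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014).
\end{thebibliography}
\end{document}
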